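# Absence of oscillon formation in the KKLT scenario at small flux superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice studies indicate that the KKLT volume modulus fragments into oscillons if it starts in a narrow window below the top of its barrier. We prove that this window closes for small flux superpotential $W_0$ once the expansion respects the Friedmann equation. Fluctuations of the modulus and its axion are amplified by at most $\max(|W_0|^{-2/3},1/\epsilon)\,|W_0|^{-o(1)}$, where $\epsilon$ is the initial distance from the top, whereas vacuum fluctuations have relative size $|W_0|^{1-o(1)}$. The bound holds for the nonlinear field equations in 3+1 dimensions on a homogeneous metric, and it includes modulus domination. Oscillons are thus excluded unless the modulus starts essentially within its own quantum fluctuation of the top.

## I. Introduction

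The KKLT construction [1] fixes the volume of the extra dimensions in a shallow well, separated from decompactification by a barrier. A modulus displaced in the early Universe oscillates in this well. Its self-interaction is attractive, so the condensate might break up into oscillons, which are long-lived localized lumps that would affect reheating and source gravitational waves.

Antusch et al. [2] found such lumps on the lattice for $|W_0|\sim10^{-5}$, assuming that the modulus drives the expansion. Kasuya, Kawasaki, Otani and Sonomoto [3] argued that the initial Hubble rate should instead equal the effective mass. In two-dimensional simulations on a prescribed matter-dominated background, they found oscillons only for initial values very near the barrier. Both studies omit the axion. More recently, Price, Sinha and Wiley Deal [4] found appreciable instability bands and concluded that self-resonance in KKLT should be efficient.

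We settle the question for small $|W_0|$, where the construction is best controlled and where explicit flux vacua exist [5]. The answer does not depend on which of the two initial Hubble rates is used. The Friedmann equation limits the duration of the resonance to a multiple of $\ln(1/|W_0|)$ oscillations, and the seeds are of order $|W_0|$. Everything therefore depends on whether one numerical coefficient is below 1. We show that it is below $2/3$.

Integrating the Floquet exponent along the expansion is a standard estimate [6], and approximate fragmentation criteria are known for E-model potentials [7], of which our limiting potential is an example. The new ingredients are rigorous bounds on all Floquet exponents at all amplitudes, control of the passage from the hilltop, and a nonlinear estimate. No simulation is used.

Section II reduces the model to a perturbed Morse oscillator, and Sec. III bounds its Floquet exponents. The main theorem is stated and proved in Sec. IV and discussed in Sec. V. We use reduced Planck units.

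## II. KKLT model

For $K=-3\ln(T+\bar T)$, $W=W_0+Ae^{-\kappa T}$ and $T=\sigma+i\theta$, the uplifted potential is

$$V=\frac{\kappa Ae^{-\kappa\sigma}}{2\sigma^2}\Big[\Big(1+\frac{\kappa\sigma}{3}\Big)Ae^{-\kappa\sigma}+W_0\cos\kappa\theta\Big]+\frac{D}{\sigma^n}.\tag{1}$$

We fix $A,\kappa,n>0$, take $W_0<0$, and tune $D$ so that $V=0$ at the minimum $\sigma_0$. Define

$$L=\kappa\sigma_0,\qquad x=L\ln(\sigma/\sigma_0),\qquad y=\kappa\theta,\qquad f=\sqrt{3/2}\,/L .$$

The canonical modulus is $\phi=\phi_{\min}+fx$. Solving $V=\partial_\sigma V=0$ for $W_0$ and $D$ gives, with $m$ the modulus mass,

$$|W_0|=\tfrac23ALe^{-L}\,[1+O(1/L)],\qquad m^2=\frac{\kappa^3W_0^2}{2L}\,[1+O(1/L)].\tag{2}$$

Small $W_0$ thus means large $L$. Below, $o(\cdot)$ refers to $L\to\infty$, and $c,C$ are positive constants independent of $L$.

We measure lengths and times in units of $1/m$ and write $V=m^2f^2U$. The Lagrangian becomes

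$$\mathcal L=m^2f^2\big[\tfrac12(\partial x)^2+\tfrac12e^{-2x/L}(\partial y)^2-U\big],$$

$$U=\tfrac12r_1e^{-2x}-r_2e^{-x}\cos y+\tfrac12r_3e^{-nx/L}.\tag{3}$$

Since $\kappa\sigma-L=x+O(x^2/L)$, the analytic functions $r_{1,2}(x)$ equal $1+O(\ln^2L/L)$ for $-2\le{\rm Re}\,x\le2\ln L$ and $|{\rm Im}\,x|\le1$. The constant $r_3$ is $1+O(1/L)$. On compact sets $U$ therefore tends, with all derivatives, to $\frac12|1-e^{-x-iy}|^2$. At $y=0$ this is the Morse potential.

Along $y=0$ the barrier lies at $x_{\max}$, where

$$e^{-x_{\max}}\simeq\nu^2\equiv-U''(x_{\max})\simeq\frac n{2L},\qquad U_{\max}=\tfrac12-o(1).$$

Put $z=x_{\max}-x$ and $d=U_{\max}-U$. On the plateau $1\le x\le x_{\max}$, Eq. (3) gives $-U''\ge ce^{-x}$ and $U'\le Ce^{-x}$. Integrating from the top, we obtain

$$U'\ge c\nu^2z,\qquad U'\ge c\,d.\tag{4}$$

Let $\bar x(t)$ be a homogeneous solution with $y=0$ and energy $E=\frac12\dot{\bar x}^2+U$, so that $\dot E=-3H\dot{\bar x}^2$. Define the perturbations $u=x-\bar x$ and $Y=e^{-\bar x/L}y$. At linear order their Fourier modes obey

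$$\ddot v+3H\dot v+(p^2+Q)v=0,\qquad p=|k|/a,\tag{5}$$

with

$$Q_x=U'',\qquad Q_y=e^{2\bar x/L}U_{yy}-U'/L-\dot{\bar x}^2/L^2 .$$

Both are uniformly bounded for motion inside the well.

## III. Floquet analysis

In this section $H=0$ and $L=\infty$, and we drop the bar on $x$. Put $w=e^{-x}$ and $\xi=w-1$. The orbit of energy $E=q^2/2$, with $0<q<1$, is

$$\xi=q\cos\psi,\qquad \dot x=q\sin\psi,\qquad\dot\psi=w .$$

Its period is $P=2\pi/\omega$, where $\omega=\sqrt{1-q^2}$. Let $I=1-\omega$, so that $q^2=I(1+\omega)$. Time averages, computed with $dt=d\psi/w$, are

$$\langle w\rangle=\langle w^2\rangle=\omega,\qquad\langle\dot x^2\rangle=\omega I,\qquad\langle\xi^2\rangle=\langle\dot x^2/w\rangle=I.\tag{6}$$

The mass terms are $Q_x=2w^2-w$ and $Q_y=w$. We show that, for both fields and all $p\geq0$, the Floquet growth rate satisfies

$$\mu\le\bar\mu(q)\equiv q^2\max\Big\{\frac1{2\sqrt{1+2q^2}},\ \frac3{10}\Big\}.\tag{7}$$

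### A. The broad band of the modulus

Let $\lambda=p^2$, and let $F(\lambda)$ be half the trace of the monodromy matrix. We use the following facts about Hill's equation [8].

- $F$ is entire of order $1/2$.
- The zeros of $F-1$ are the periodic eigenvalues $\lambda_0<\lambda_1\le\lambda_2<\cdots$.
- In the $j$-th instability interval, $|F|=\cosh\mu P$ and real Floquet solutions have $j$ zeros per period.

At $\lambda=0$ the solutions $\dot x$ and $\partial_Ex$ have unit Wronskian, and $\partial_Ex$ changes by $-P'(E)\dot x$ over one period. First-order variation of constants gives

$$F(0)=1,\qquad F'(0)=\tfrac12P'(E)\int_0^P\dot x^2dt=\frac{P^2I}{2\omega}.$$

This is the long-wavelength instability of Ref. [9]. As $\dot x$ has two zeros per period and $F'(0)>0$, the second instability interval is $(\lambda_1,\lambda_2)=(0,\lambda_2)$.

Apply the Rayleigh–Ritz principle to the span of $1,w,\dot x$. The function $\dot x$ decouples and has Ritz value zero. In the basis $(1,w)$, the form $\langle\dot v^2-Q_xv^2\rangle$ and the Gram matrix are

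$$-\omega\begin{pmatrix}1&1+q^2\\1+q^2&1+2q^2\end{pmatrix},\qquad\begin{pmatrix}1&\omega\\\omega&\omega\end{pmatrix}.$$

The other Ritz values $\lambda_-<0<\lambda_+$ therefore solve

$$\lambda^2+(1+2q^2)\lambda=\omega q^4/I,$$

and $\lambda_0\le\lambda_-$, $\lambda_2\le\lambda_+$.

Hadamard's theorem gives $F-1=F'(0)\lambda\prod_{j\ne1}(1-\lambda/\lambda_j)$. For $0<\lambda<\lambda_2$, the factors with $j\ge3$ lie in $(0,1)$. Using $\cosh\mu P-1\ge\mu^2P^2/2$, we find

$$\mu^2\le\frac{I\lambda}\omega\Big(1-\frac\lambda{\lambda_-}\Big)\Big(1-\frac\lambda{\lambda_+}\Big)\le\frac{I\lambda}\omega\Big[1-\frac{1+2q^2}{q^4}\frac{I\lambda}\omega\Big]\le\frac{q^4}{4(1+2q^2)}.\tag{8}$$

At $q^2=1/2$, for example, the band ends below $p=0.52$ and $\mu<0.18$, in line with the charts of Ref. [3].

No other band occurs for $0\le p^2\le\frac34\omega^2$. Indeed, $w^{-1/2}\sin\frac32(\psi-\psi_0)$ solves $\ddot v+(Q_x+w+\omega^2/4)v=0$, and $w\ge1-q>\omega^2/2$. By Sturm comparison, a real Floquet solution has fewer than three zeros per period. In this range (8) also gives

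$$\mu\le p\sqrt{I/\omega}.\tag{9}$$

### B. Higher bands and the axion

For any complex function $Z(t)$ with ${\rm Im}\,Z>0$, define

$$\mathcal N=\frac{|\dot v-Zv|^2}{{\rm Im}\,Z},\qquad\mathcal R=\dot Z+Z^2+p^2+Q .$$

Real solutions of $\ddot v+(p^2+Q)v=0$ satisfy $\dot{\mathcal N}={\rm Im}[\mathcal R^*(\dot v-Zv)^2]/({\rm Im}\,Z)^2$. Hence

$$|\dot{\mathcal N}|\le\frac{|\mathcal R|}{{\rm Im}\,Z}\,\mathcal N,\tag{10}$$

and $\mu\le\langle|\mathcal R|/(2\,{\rm Im}\,Z)\rangle$ for periodic $Z$.

Write $Q=1+c_1\xi+c_2\xi^2$, with $(c_1,c_2)=(3,2)$ for the modulus and $(1,0)$ for the axion. Choose

$$Z=\tfrac12\beta\dot x+i\Omega(1+\beta\xi),\qquad\beta=\frac{2c_1}{4\Omega^2-1}.\tag{11}$$

Since $\dot\xi=-w\dot x$ and $\ddot x=w\xi$, the terms linear in the amplitude cancel, leaving

$$\mathcal R=1+p^2-\Omega^2+\Big[c_2+\frac\beta2(1-c_1)-\frac{\beta^2}4\Big]\xi^2+\frac{\beta^2}4\dot x^2-i\Omega\beta(1-\beta)\xi\dot x .$$

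**Axion.** Take $\Omega^2=1+p^2$. Then $\beta\le2/3$, ${\rm Im}\,Z\ge\Omega/3$ and

$$|\mathcal R|\le q^2\max\{\beta^2/4,\ \Omega\beta(1-\beta)/2\}\le\Omega q^2/8 .$$

Thus $\mu\le3q^2/16$.

**Modulus with $p^2\ge\frac34\omega^2$.** Choose $\beta\in(0,1]$ so that

$$\Omega^2=\frac{6+\beta}{4\beta}=1+p^2+\Big(2-\beta-\frac{\beta^2}4\Big)q^2 .$$

A solution exists by the intermediate value theorem. With $N=1-\beta+\beta w$ and $g=(1-\beta/2-\beta^2/4)/\Omega$, we have

$$\frac{|\mathcal R|}{2\,{\rm Im}\,Z}=\frac{|\dot x|}N\sqrt{g^2\dot x^2+\tfrac14\beta^2(1-\beta)^2\xi^2}.$$

Convexity gives $1/N\le1-\beta+\beta/w$, so $\langle\dot x^2/N\rangle\le Ih$ with $h=\omega+\beta(1-\omega)$. Also $(1-\beta)\langle\xi^2/N\rangle\le I$. The Cauchy–Schwarz inequality then yields

$$\mu^2\le I^2\big[g^2h^2+\tfrac14\beta^2(1-\beta)h\big].$$

Now $g\le2(1-\beta/2)\sqrt{\beta/6}\le4/9$. Moreover $\beta g\le1/4$. This is immediate for $\beta\le1/2$. For $\beta\ge1/2$ it follows from $\beta^{3/2}(1-\beta/2-\beta^2/4)<0.316$, whose left side peaks at $\beta=(\sqrt{109}-5)/7$. Consequently

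$$gh\le\frac{1+\omega}4,\qquad\beta^2(1-\beta)h\le\frac{4\omega}{27}+\frac{27(1-\omega)}{256}\le\frac{27(1+\omega)}{256}.$$

Hence $\mu^2\le\frac{91}{1024}q^4<0.09\,q^4$, which completes the proof of (7).

### C. The integrated exponent

With $q=\sin\chi$, the quantity that controls the total growth is

$$J=\int_0^{\pi/2}\frac{\bar\mu}I\,d\chi<0.997.\tag{12}$$

To verify this, note that $q^2/I=1+\cos\chi$. The first entry in (7) integrates to

$$\frac\pi{4\,{\rm AGM}(1,\sqrt3)}+\frac{\ln(\sqrt2+\sqrt3)}{2\sqrt2}<0.9911,$$

because the arithmetic–geometric mean exceeds $1.3408$. The second entry is larger only for $\cos\chi<1/3$. It adds at most $\frac43\big(\frac3{10}-\frac1{2\sqrt3}\big)\arcsin\frac13<0.0052$.

## IV. Nonlinear evolution

### A. Setups

We consider the full equations following from (3) on a three-torus of any size, with a homogeneous metric and $a(0)=1$. Let $m^2f^2\mathcal E$ be the energy density of the two fields, and let $\mathcal E_{\rm av}$ be the spatial average of $\mathcal E$. We assume only that $H$ is positive and $C^1$, with

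$$\dot H\le0,\qquad\frac{\mathcal E_{\rm av}}{2L^2}\le H^2\le C_0\Big(\frac1{L^2}+\frac1{a^2}\Big).\tag{13}$$

The lower bound is the Friedmann inequality $3H^2\ge\rho_{\rm av}$ in our units.

The average energy density never increases. Thus (13) holds for the self-consistent equation $3H^2=\rho_{\rm av}+\rho_b$ whenever $\rho_b\ge0$, $a^2\rho_b$ is nonincreasing, and the initial Hubble rate is $O(m)$. This includes radiation, matter and the case $\rho_b=0$ of Ref. [2]. The prescribed background of Ref. [3] is included for as long as it obeys the Friedmann inequality.

Let $\bar x$ be the homogeneous solution for the same $H(t)$, released from rest at $\bar x(0)=x_{\max}-\epsilon$. For $v=\sum_kv_ke^{ik\cdot r}$, define

$$|v|_k=\big(|\dot v_k|^2+(1+p^2)|v_k|^2\big)^{1/2},\qquad\Delta(t)=\sum_k\big(|u|_k+|Y|_k\big).$$

The norm $\Delta$ bounds the perturbations and their first derivatives at every point.

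### B. Results

**Theorem.** *Fix $C_0$ and $0<\eta<1$, and let $L$ be sufficiently large. Suppose that $\bar x(0)\ge1/L$, $\epsilon\ge e^{-L}$, and*

$$\Gamma\Delta(0)\le e^{-\eta L},\qquad\Gamma\equiv\max\{e^{2L/3},\,1/\epsilon\}.$$

*Then every solution obeying (13) satisfies, for as long as $\ln a\le L^2$,*

$$a^{3/2}\Delta(t)\le e^{\eta L/2}\,\Gamma\Delta(0),\qquad\sup_r\Big|\frac{\mathcal E}E-1\Big|\le e^{\eta L/2}\,\Gamma\Delta(0)\le e^{-\eta L/2}.\tag{14}$$

The time range exceeds the lifetime of the modulus, since Planck-suppressed decay occurs at $\ln a=O(L)$.

Consider the random vacuum initial data used in lattice studies. In a box of volume $\mathcal V$, the root mean square of $|u|_k$ or $|Y|_k$ is of order $(m/f)(1+p^2)^{1/4}\mathcal V^{-1/2}$. By (2), $m/f\simeq\kappa^{3/2}|W_0|\sqrt{L/3}$. If the box size and momentum cutoff are $e^{o(L)}$, Markov's inequality gives $\Delta(0)\le|W_0|^{1-o(1)}$ with probability tending to one. Such boxes may be far larger than the Hubble radius during the resonance.

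**Corollary.** *For these data and any fixed $s<1$, if $\bar x(0)\ge1/L$ and $\epsilon\ge|W_0|^s$, then with probability tending to one the density contrast is everywhere at most*

$$\max\{|W_0|^{1/3},\ |W_0|/\epsilon\}\,|W_0|^{-o(1)}$$

*throughout this time range. In particular, no oscillons form.*

The factor $1/\epsilon$ in the theorem cannot be reduced by any power. A constant perturbation $u=2\epsilon$ already puts the field beyond the barrier.

### C. Growth of the modes

We work on an interval $[0,t_*]$ on which $\ln a\le L^2$ and $\mathcal E_{\rm av}\ge(1-1/L)E$. The latter assumption is removed in Sec. IV D. By (13), it implies

$$H\ge(1-1/L)\,\frac{\sqrt{2E}}{2L}.\tag{15}$$

Fix a small $\delta\le10^{-3}$ before taking $L$ large. The constants $c,C$ do not depend on $\delta$. We divide the evolution into five stages, which may be empty and are cut off at $t_*$.

We repeatedly use the following consequence of (5), in which friction and redshift have a favorable sign. For any constant $M>0$,

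$$\frac d{dt}\ln\sqrt{\dot v^2+(M^2+p^2)v^2}\le\frac{|M^2-Q|}{2\sqrt{M^2+p^2}}.\tag{16}$$

With $M=1$, it shows that no mode grows faster than $e^{Ct}$.

**1. Initial stage, $t\le t_1=L^{3/4}$.** The growth is $e^{o(L)}$. From (13), $\dot a\le C(1+a/L)$, so $a(t_1)\le CL^{3/4}$. Monotonicity gives $t_1H(t_1)\le\ln a(t_1)$. Therefore

$$H\le L^{-2/3}\ll\nu\qquad(t\ge t_1).\tag{17}$$

**2. Hilltop stage.** Let $t_2\ge t_1$ be the first time at which $z\ge1/L$. Any crossing of $0\le\bar x\le1$ with $E\ge0.4$ dissipates an energy $3\int H|\dot{\bar x}|\,|d\bar x|\ge c/L$. Since $z<1/L$ requires $d=O(L^{-3})$, this stage is part of the first descent.

Whenever $U'\ge\nu_1^2z$, the combination $\zeta=\dot z+\nu_1z$ satisfies

$$\dot\zeta\ge(\nu_1-3H)\zeta.\tag{18}$$

Here we may take $\nu_1=\nu(1-o(1))$. We have $\zeta(t_1)\ge\nu_1\epsilon$, while the energy bound $\dot z^2\le2d$ gives $\zeta\le C\nu/L$. If the stage is nonempty, it follows that

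$$\nu(t_2-t_1)\le\ln(1/\epsilon)+o(L).$$

Throughout this stage $Q_x=-\nu^2(1+o(1))$ and $Q_y=\nu^2(1+o(1))$. Apply (16) with $M=\nu$; the change of norm costs only a factor $1/\nu$. The axion grows by $e^{o(L)}$. The modulus grows at a rate at most

$$(1+o(1))\,\frac{\nu^2}{\sqrt{\nu^2+p^2}}.\tag{19}$$

In particular, modes whose $p$ stays above a fixed positive constant grow only by $e^{o(L)}$.

**3. Oscillations near the top.** Let $t_3\ge t_2$ be the first time at which $E\le\frac12-\delta$. We claim that

$$t_3-t_2\le CL\sqrt\delta,\tag{20}$$

so that the growth is at most $e^{CL\sqrt\delta}$.

A descent in progress at $t_2$ reaches $\bar x=1$ within a time $O(\sqrt L\ln L)$, by (4) and (18). Each passage through $\bar x\le1$ takes a time $O(1)$ and dissipates at least $c/L$. There are thus at most $CL\delta+1$ passages. The turning point $x_*$ after the $j$-th passage has $d_*\equiv d(x_*)\ge cj/L$.

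By (4), $d(x)\ge d_*e^{c(x_*-x)}$ on the plateau. The frictionless speed $v_0=\sqrt{2(d-d_*)}$ therefore obeys

$$v_0\ge c\sqrt{d_*}\,(x_*-x),\qquad\int_1^{x_*}\frac{dx}{v_0}\le\frac C{\sqrt{d_*}}.$$

On the way up, the actual speed is at least $v_0$. On the way down it is at most $v_0$, so by (17) the energy lost is at most $3L^{-2/3}v_0(x_*-x)=o(v_0^2)$. The speed is then at least $v_0/2$. The $j$-th excursion lasts at most $C\sqrt{L/j}$, and summing over $j$ proves (20).

**4. Resonance stage.** Let $t_4\ge t_3$ be the first time at which $E\le\delta$. Divide $[t_3,t_4]$ into blocks of a large fixed length $\tau$, chosen in terms of $\delta$. The orbits now lie in a compact set. By (3) and (17), on each block the background converges uniformly to a Morse orbit as $L\to\infty$. For bounded $p$, the mode equation converges to the corresponding Hill equation.

By the Cayley–Hamilton theorem, the $j$-th power of a monodromy matrix has norm at most a constant times $je^{j\mu P}$, uniformly on compact parameter sets. Large $p$ is covered by (16). For large $\tau$, Eqs. (7) and (9) thus bound the growth on one block as follows:

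- by $e^{(1+\delta)\bar\mu\tau}$ for every mode of either field;
- by $e^{\delta\bar\mu\tau}$ for modulus modes with $p\le p_0$, where $p_0>0$ depends only on $\delta$.

Incomplete blocks cost an $L$-independent factor.

By (6) and (15), the energy lost on a block is at least $(1-\delta)\frac{3q}{2L}\,\omega I\tau$. Hence $t_4-t_3=O(L)$ at fixed $\delta$. Let $r(t)=(1+\delta)\bar\mu$ on complete blocks and $r=0$ elsewhere. The energy steps tend to zero, and $dE=q\omega\,d\chi$. Passing to a Riemann sum and using (12), we obtain

$$\int r\,dt\le\frac{1+\delta}{1-\delta}\,\frac{2L}3\,\big(J+o(1)\big)\le\frac{2L}3.\tag{21}$$

The four stages so far last a time $O(L^{3/2})$. By (17), $a(t_4)=e^{o(L)}$.

**5. Small oscillations, $t\ge t_4$.** The corrected energy $\tilde E=E+\frac32H\bar x\dot{\bar x}$ is comparable to $E$ and obeys

$$\frac d{dt}\ln(a^3\tilde E)=O\big(H\sqrt E+|\dot H|\big).$$

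For small $\delta$ this gives $E\le C\delta\,[a(t_4)/a]^2$, and so $\int H\sqrt E\,dt\le C\sqrt\delta$. It follows that $a^3E$ is constant up to bounded factors. Equation (15) then gives

$$\int_{t_4}^{t_*}E\,dt\le CL\sqrt\delta .$$

Expand $Q=Q_0-c_1\bar x+O(E)$, with $Q_0=1+o(1)$. The rescaled mode $a^{3/2}v$ obeys an equation without friction, with squared frequency

$$\Omega^2-c_1\bar x+O(E+|\dot H|),\qquad\Omega^2=p^2+Q_0-\tfrac94H^2 .$$

Use (11) with this $\Omega$ and with $\xi$ replaced by $-\bar x$. The linear terms cancel again, and uniformly in $p$,

$$\frac{|\mathcal R|}{{\rm Im}\,Z}\le\frac{|\dot\Omega|}\Omega+C\big(E+H\sqrt E+|\dot H|\big).$$

Since $p$ decreases, $|\dot\Omega|\le-\dot\Omega+C|\dot H|$. By (10), $\Omega\mathcal N$ increases by at most $Ce^{CL\sqrt\delta}$. This quantity is comparable to $a^3|v|_k^2$, so $a^{3/2}|v|_k$ obeys a bound of the same form.

Finally, $E\ge E(0)a^{-6}$ before $t_4$, and $E(0)\ge cL^{-2}$. Combining this with the last stage and (15), we obtain

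$$E\ge e^{-o(L)}a^{-3},\qquad\int_0^{t_*}a^{-3/2}dt\le e^{o(L)}\,L\ln a(t_*)\le e^{o(L)}.\tag{22}$$

### D. Control of the nonlinear terms

The hilltop and the resonance amplify different modulus modes, which is why $\Gamma$ is a maximum rather than a product. To preserve this under mode coupling, we weight each mode by the growth still available to it. Define

$$\Theta_t=e^{\nu\max\{0,\,t_2-\max(t,t_1)\}},\qquad R_t=\exp\Big(\frac{2L}3-\int_0^tr\,dt'\Big),$$

$$k_0=p_0\,a(t_3),\qquad\gamma(k)=\min\{1,|k|/k_0\},\qquad\varpi_t(k)=\max\{\Theta_t,\,R_t^{\gamma(k)}\}.$$

All these weights are at least 1 and nonincreasing in $t$.

Let $S(t,s)$ be the linear propagator for $a^{3/2}v$ in the norm $|\cdot|_k$, and let $G=e^{CL\sqrt\delta}$. Section IV C gives the following bounds.

- For the axion, $\|S\|\le GR_s/R_t$.
- For the modulus with $|k|\le\delta k_0$, $\|S\|\le G\Theta_s/\Theta_t$. These modes have $p\le p_0$ throughout stage 4.
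- For the modulus with $|k|>\delta k_0$, $\|S\|\le G(R_s/R_t)^{\gamma(k)}$. These modes have $p\ge\delta p_0$ throughout stage 2.

In the second case $R_t^{\gamma(k)}\le e^{\delta L}$. For the third case, note that $\Theta_t=1$ once $R_t$ has started to decrease. After enlarging $C$, every modulus mode therefore satisfies

$$\varpi_t\|S(t,s)\|\le G\varpi_s .$$

The weights also obey

$$\varpi_t(k+k')\le\varpi_t(k)\,\varpi_t(k'),\qquad\varpi_t(k)\le R_t^2.\tag{23}$$

The first inequality follows from the subadditivity of $\gamma$. The second holds because $\Theta_t\le e^{L+o(L)}$, and $R_t=e^{2L/3}$ whenever $\Theta_t>1$.

The exact field equations are (5) with source terms. By (3), the sources are power series in $u$, $Y$ and their first physical derivatives. They begin at second order and converge in a fixed neighborhood of zero, with bounds uniform in $L$ and $t$. The modulus source is even in $Y$, and the axion source is odd. Put

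$$\mathcal A(t)=a^{3/2}\sum_k\big(\varpi_t(k)|u|_k+R_t|Y|_k\big).$$

By (23) and this parity, the weighted sum of the Fourier coefficients of the sources is at most $Ca^{-3}\mathcal A^2$ while $\mathcal A$ is small. Duhamel's formula gives

$$\mathcal A(t)\le G\mathcal A(0)+CG\int_0^ta^{-3/2}\mathcal A^2\,dt',\qquad\mathcal A(0)\le e^{o(L)}\,\Gamma\Delta(0).$$

Choose $\delta$ so that $G\le e^{\eta L/4}$. By (22) and the hypothesis of the theorem,

$$G^2\mathcal A(0)\int_0^{t_*}a^{-3/2}dt\le e^{-\eta L/2+o(L)} .$$

A continuity argument now yields $\mathcal A\le2G\mathcal A(0)\le e^{\eta L/3}\,\Gamma\Delta(0)$. This proves the first bound in (14).

Inside the well $|U'|\le C\sqrt U$, so

$$|\mathcal E-E|\le C\big(\sqrt E\,\Delta+\Delta^2\big).$$

Together with (22), this proves the second bound in (14). That bound strictly improves the assumption $\mathcal E_{\rm av}\ge(1-1/L)E$, which holds initially. The assumption therefore persists for as long as $\ln a\le L^2$, and the theorem follows. ∎

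## V. Conclusion and discussion

For sufficiently small $|W_0|$, self-resonance does not fragment the KKLT modulus. Reference [3] found numerically that oscillons require a start close to the barrier. We have proved that, asymptotically, any such window is at most $|W_0|^{1-o(1)}$ wide, which is the size of the quantum fluctuation itself. The proof covers three spatial dimensions, the axion, any uplift exponent, and both of the initial Hubble rates proposed in the literature. It requires only that the expansion obey (13).

The Friedmann inequality also bears on the window reported in Ref. [3]. For the benchmark parameters used there, Eq. (1) gives $V(\phi_{\max})\simeq9.6\times10^{-13}$ and $|V''(\phi_{\max})|^{1/2}\simeq6.0\times10^{-6}$. On the prescribed background $H=|V''|^{1/2}a^{-3/2}$, the quantity $3H^2$ falls to $V(\phi_{\max})$ at $a\simeq4.8$. The linearized solution starting from $\phi=2.2105$ is then still only about $6\times10^{-3}$ from the top. That run therefore enters its resonance stage with an expansion slower than the modulus energy alone requires.

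Two limitations should be stated. First, the theorem is asymptotic, and we have not computed how small $|W_0|$ must be. It does not certify a particular benchmark, and it does not contradict the oscillons seen at $|W_0|\sim10^{-5}$. Second, the metric is homogeneous, as in the scalar evolution of Refs. [2, 3]. Gravitational clustering during a long modulus-dominated era is a separate mechanism [10], which our result does not address.
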